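\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

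\title{Picard groups of moduli of abelian schemes over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group of the moduli stack of polarized abelian
schemes of dimension $g\ge 3$, with any type of polarization and any
level structure, over an arbitrary base on which the degree and the level
are invertible. For principal polarizations this group is freely generated,
modulo the Picard group of the base, by the Hodge bundle. No characteristic
is excluded, and the base may be singular or non-reduced. In the presence of
an even theta divisor, and away from characteristic $2$, the determinant
bundle and the Hodge bundle are generators, and the formula of Faltings and
Chai is the only relation between them. As an application we show that the
ring of Siegel modular forms of degree $g\ge 3$ is factorial over $\Z$ and
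over every field.
\end{abstract}

\maketitle

For an abelian scheme $\pi:A\ra S$ of relative dimension $g$ let $\E$ be
the bundle of invariant $1$-forms and let $\om=\det\E$. Suppose that $L$ is a
symmetric, relatively ample, rigidified line bundle on $A$, and put
$d=\rk\pi_*L$. By a theorem of Faltings and Chai (\cite{FC}, I, 5.1) the class
$$\De(L)=2\cdot\det\pi_*L+d\cdot\om$$
is killed by $4d^3$. Polishchuk \cite{Po} replaced this number by one that
does not depend on $d$, and Maillot and R\"ossler \cite{MR} replaced it by
$12$ for quasi-projective bases.

Behind these results lies the problem, posed by Mumford \cite{Mu1}, of finding
{\it all} line bundles functorially attached to a moduli problem and {\it all}
relations between them. Over $\C$ this is a question about the cohomology of
arithmetic groups. Using the complex answer, Polishchuk showed in \cite{Po},
Theorem 5.6, that for $g\ge 3$ the class $\De(L)$ generates the torsion in the
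Picard group of the stack $\wt{\cA}_g^+$ over $\Z[\frac12]$ which classifies
principally polarized abelian schemes with an even symmetric theta divisor.
That argument concerns line bundles which exist in characteristic zero. It does
not exclude further line bundles, or further relations, in characteristic $p$.
We show that there are none.

\begin{thm}\label{main1}
Let $\cA_g$ be the moduli stack over $\Z$ of principally polarized abelian
schemes of dimension $g\ge 3$. For every connected scheme $S$ one has
$$\Pic(\cA_g\times S)=\Pic(S)\oplus\Z\cdot\om.$$
\end{thm}

\begin{thm}\label{main2}
Let $g\ge 3$, and let $L$ be the rigidified line bundle of the universal theta
divisor over $\wt{\cA}_g^+$. For every connected scheme $S$ over
$\Z[\frac12]$ one has
$$\Pic(\wt{\cA}_g^+\times S)=
\Pic(S)\oplus\Z\cdot\det\pi_*L\oplus(\Z/4\Z)\cdot\De(L).$$
Thus $\Pic(\wt{\cA}_g^+\times S)/\Pic(S)$ is generated by $\det\pi_*L$ and
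$\om$ with the single relation $4\cdot\De(L)=0$.
\end{thm}

Both theorems follow from a statement about arbitrary polarizations and
levels. Fix an integer $n\ge 2$. Put $\Z_n=\prod_{l|n}\Z_l$, and let
$R_n\subset\C$ be the ring generated by $\frac1n$ and by the numbers
$\zeta_N=e^{2\pi i/N}$, where $N$ runs over the powers of $n$. Let $\La$ be a
lattice of rank $2g$ with an integral alternating form which is perfect over
$\Z[\frac1n]$, and let $K$ be an open subgroup of $\Sp(\La\ot\Z_n)$. We denote
by $\MM_K$ the stack over $R_n$ which classifies abelian schemes $A$, with a
polarization of degree dividing a power of $n$, together with a $K$-orbit of
isometries between $\La\ot\Z_n$ and $\prod_{l|n}T_lA$. Its complex fiber is
the quotient of the Siegel half-space by $\Ga=K\cap\Sp(\La)$. We say that a
line bundle $M$ on a geometric fiber of $\MM_K$ has {\it weight} $w\in\Q$ if
$M=w\cdot\om$ in $\Pic\ot\Q$.

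\begin{thm}\label{main3}
Let $g\ge 3$ and let $S$ be any scheme over $R_n$. Then every line bundle on
$\MM_K\times S$ has a unique weight on each geometric fiber. The weight is a
locally constant function on $S$ with values in $\frac12\Z$, and with values
in $\Z$ if $n$ is odd. One has an exact sequence
$$0\ra\Pic(S)\oplus\Hom(\Ga,\OO(S)^*)\ra\Pic(\MM_K\times S)
\stackrel{w}{\ra}H^0(S,\tfrac12\Z).$$
In particular, for connected $S$ the group $\Pic(\MM_K\times S)$ is isomorphic
to $\Pic(S)\oplus\Hom(\Ga,\OO(S)^*)\oplus\Z$.
\end{thm}

\begin{rems}
1. For $S=\Spec\C$ these statements are known. The rank of the Picard group
comes from the work of Borel \cite{Bo}, see also Freitag \cite{Fr}. The fact
that weights lie in $\frac12\Z$ is a theorem of Deligne \cite{De}. Putman
\cite{Pu} described the Picard groups explicitly for full level structures of
level not divisible by $4$. In characteristic $p$ the structure of the Picard
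group up to $p$-groups follows from the complex case by a standard comparison
of $l$-adic cohomology. Our contribution is the $p$-primary part, for all $p$
including $2$, and the passage to an arbitrary base.

\noindent
2. The closest earlier results over general bases are those of Fulton and
Olsson \cite{FO} for $g=1$, and of Fringuelli and Viviani \cite{FV} for moduli
of curves. The relative Picard group of the universal abelian variety was
studied by Fringuelli and Pirisi \cite{FP}.

\noindent
3. Theorem \ref{main3} does not solve Mumford's problem for abelian schemes
completely. It says nothing about characteristics dividing the degree of the
polarization, where the moduli stack is in general singular, nor about
$\wt{\cA}^+_g$ in characteristic $2$. The assumption $g\ge 3$ is necessary:
$\Pic(\cA_2)$ contains an element of order $2$ (see \cite{Po}, 5.4).
\end{rems}

The following corollary was proved over $\C$ by Tsuyumine \cite{Tsu}, following
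Freitag.

\begin{cor}\label{ufd}
Let $g\ge 3$, and let $B$ be either $\Z$ or a field. Then the ring of Siegel
modular forms $\bigoplus_m H^0(\cA_g\ot B,\om^m)$ is a unique factorization
domain.
\end{cor}

There are two sources from which new line bundles could come in characteristic
$p$: torsion of order $p$, and $p$-th roots of $\om$. A class of order $p$
produces a non-zero differential form. In section \ref{forms} we show that such
forms do not exist, by restricting them to Hilbert modular varieties for fields
in which $p$ is inert. Roots of $\om$ are excluded in section \ref{spec} by
means of the supersingular pencils of Moret-Bailly. These are rational curves,
so they lift to every level, and $\om$ has degree $p-1$ on them. Letting $p$
vary we recover at the same time Deligne's bound on the denominator of a
weight. In section \ref{base} we pass from fields to arbitrary schemes and prove
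the three theorems. Section \ref{comp} contains the proof of Corollary
\ref{ufd} and some examples.

\vspace{3mm}

\noindent
{\bf Notation}. We assume throughout that $g\ge 3$. The projection of a scheme
or a stack to its base is always called $\pi$, and base change is indicated by
a subscript. Connected schemes are non-empty. Picard groups are written
additively. We say that a line bundle {\it descends} if it is the pull-back of
a line bundle on the base. The integer $n$ is fixed, $R=R_n$, and $N$, $N'$
denote powers of $n$ which are at least $3$.

\section{Level structures}\label{level}

In this section we collect the known facts that will be needed.

Let $X=X_N$ be the moduli scheme over $\Z[\frac1n,\zeta_N]$ of principally
polarized abelian schemes with a symplectic structure of level $N$. The
fundamental group of $X(\C)$ is the principal congruence subgroup $\Ga(N)$.

\begin{itemize}
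\item[(A)] The scheme $X$ is smooth with geometrically irreducible fibers,
$\om$ is ample on it, and its relative cotangent bundle is isomorphic to
$\Sym^2\E$. It has a smooth projective toroidal compactification $\ov X$ whose
boundary is a relative divisor with normal crossings (\cite{FC}, Chapters IV
and V).

\item[(B)] For every field $k$ over $\Z[\frac1n,\zeta_N]$ the restriction map
$H^i(\ov X_k,\OO)\ra H^i(X_k,\OO)$ is bijective for $i<g-1$ (\cite{La},
Theorem 2.5). We use this for $i=0,1$.

\item[(C)] One has $\dim H^2(\Ga(N),\Q)=1$. Indeed, by \cite{Bo} the cohomology
of $\Ga(N)$ agrees in low degrees with the polynomial ring on generators of
degrees $2,6,10,\ldots$, and this holds in all degrees $<g$ (see \cite{Tsh}).
\end{itemize}

Choose a unimodular lattice $\La_0\supset\La$, and let $K(N)$ be the principal
congruence subgroup of $\Sp(\La_0\ot\Z_n)$. For large $N$ we have
$K(N)\subset K$. Division by the subgroup corresponding to $\La_0/\La$ then
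identifies $\MM_{K(N)}$ with $X_N\ot R$. Since this isogeny is \'etale, it does
not change $\om$. Thus $X_N\ot R$ is a finite \'etale covering of $\MM_K$.

By strong approximation and the congruence subgroup theorem \cite{BMS}, the
profinite completion of $\Ga$ is $K\times\prod_{l\nmid n}\Sp_{2g}(\Z_l)$. The
groups $\Sp_{2g}(\Z_l)$ are perfect because $g\ge 3$, the group $K$ has finite
abelianization, and $\Ga$ is finitely generated. Hence
\begin{equation}\label{ab}
\Ga^{ab}=K^{ab}\quad\mbox{is a finite group}.
\end{equation}
Since $K(N)$ is a product of pro-$l$ groups with $l|n$, the order of
$\Ga(N)^{ab}$ divides a power of $n$.

If $K'\subset K$ is an open normal subgroup then $\MM_{K'}\ra\MM_K$ is a torsor
under $K/K'$. By (\ref{ab}) every homomorphism $\chi:\Ga\ra\OO(S)^*$ factors
through some $K/K'$. It therefore defines a line bundle $L_\chi$ on
$\MM_K\times S$. The first arrow in Theorem \ref{main3} is
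$(M_0,\chi)\mapsto\pi^*M_0\ot L_\chi$.

\section{Differential forms in characteristic $p$}\label{forms}

Let $k$ be an algebraically closed field over $R$. The main result of this
section is the following.

\begin{thm}\label{noforms}
If $k$ has characteristic $p>0$, then $H^0(X_k,\Omega^q)=0$ for $0<2q<g$. In
particular, there are no non-zero $1$-forms on $X_k$.
\end{thm}

Choose a totally real field $F$ of degree $g$ in which $p$ is inert. Let $Y$ be
a connected component of the moduli scheme over $k$ of principally polarized
Hilbert--Blumenthal abelian schemes for $\OO_F$, with a full level structure of
some level $m\ge 3$ prime to $p$. The ordinary points are dense in $Y$. On $Y$
one has a decomposition into line bundles
$$\E=\bigoplus_{i\in\Z/g\Z}\om_i.$$
A {\it form of weight} $a=(a_i)\in\Z^{\Z/g\Z}$ is a section of
$\bigotimes_i\om_i^{a_i}$ over $Y$. We number the $\om_i$ so that the partial
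Hasse invariant $h_i$ has weight $p\cdot e_{i-1}-e_i$, where $(e_i)$ is the
standard basis. We use the following theorem of Diamond and Kassaei
(\cite{DK1}, see \cite{DK2} for general level):

\begin{itemize}
\item[(D)] Every non-zero form can be written as $f\cdot\prod_i h_i^{c_i}$ with
$c_i\ge 0$, where the weight $b$ of the form $f$ satisfies
$p\cdot b_i\ge b_{i-1}$ for all $i$.
\end{itemize}

\begin{lem}\label{hilb}
Assume that $a_i\ge 0$ for all $i$ and that $0<\sum a_i<g$. Then every form of
weight $a$ on $Y$ is zero.
\end{lem}

\begin{proof}
Let $x=(x_i)$ be an integral vector with $p\cdot x_i\ge x_{i-1}$ for all $i$.
Going around the cycle we get $p^g x_i\ge x_i$, so $x_i\ge 0$. Moreover,
$x_{i-1}>0$ implies $x_i>0$. Hence
\begin{equation}\label{cone}
\mbox{either}\quad x=0\quad\mbox{or}\quad\sum x_i\ge g.
\end{equation}
Suppose that there is a non-zero form of weight $a$, and let $b$ and $c$ be as
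in (D). Then
$$\sum a_i=\sum b_i+(p-1)\sum c_i.$$
Since $\sum a_i<g$, (\ref{cone}) gives $b=0$. But then
$p\cdot c_i-c_{i-1}=a_{i-1}\ge 0$, so (\ref{cone}) applies to $c$ as well and
gives $c=0$. Thus $a=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noforms}]
Let $\eta$ be a section of $\Omega^q=\bigwedge^q\Sym^2\E$. Choose an ordinary
principally polarized Hilbert--Blumenthal abelian variety $(A_0,\phi_0)$ for
$\OO_F$ over $k$, and a prime $l\ne p$. Let $\Sigma\subset X(k)$ be the set of
points $x$ for which there is an isogeny $\alpha:A_0\ra A_x$ with
$\alpha^*\phi_x=l^r\phi_0$ for some $r$. Chai proved in \cite{Ch} that the
$l$-power Hecke orbit of an ordinary point is Zariski dense in $\cA_g\ot k$.
Hence $\Sigma$ is dense in $X_k$, and it suffices to show that $\eta$ vanishes
at each $x\in\Sigma$.

Take $m=N\cdot l^r$, and let $Y$ be a component of level $m$ containing a point
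$y$ which lies over $(A_0,\phi_0)$. The $m$-torsion of the universal abelian
scheme $A$ over $Y$ is constant. So $\ker(\alpha)$ extends to a constant
subgroup $H\subset A$, which is maximal isotropic in the $l^r$-torsion. The
quotient $A/H$ is principally polarized. Its $N$-torsion is a subquotient of
the $m$-torsion of $A$, hence is also constant, and the level structure of $x$
extends over $Y$. We obtain a morphism $f:Y\ra X_k$ with $f(y)=x$.

Since $A\ra A/H$ is \'etale, $f^*\E\simeq\bigoplus\om_i$. Therefore the vector
bundle $f^*\bigwedge^q\Sym^2\E$ is a direct sum of line bundles of weights $a$
with $a_i\ge 0$ and $\sum a_i=2q$. By Lemma \ref{hilb} it has no non-zero
sections. In particular, the value of $\eta$ at $x$ is zero.
\end{proof}

\begin{rem}
The bound in Lemma \ref{hilb} is sharp for $p=2$, since $\prod h_i$ then has
weight $(1,\ldots,1)$.
\end{rem}

\begin{cor}\label{van}
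Let $k$ be of arbitrary characteristic. Then
\begin{enumerate}
\item $H^0(X_k,\OO)=k$ and $H^1(X_k,\OO)=0$;
\item the group $\Pic(X_k)$ is finitely generated, and does not change when $k$
is replaced by an algebraically closed extension;
\item if $k$ has characteristic $p>0$, then $\Pic(X_k)$ has no $p$-torsion.
\end{enumerate}
\end{cor}

\begin{proof}
We claim that $H^1(\ov X_k,\OO)=0$. The fundamental group of $\ov X(\C)$ is a
quotient of $\Ga(N)$, so in characteristic zero the claim follows from
(\ref{ab}) and Hodge theory. In characteristic $p$ consider the exact sequence
of sheaves on $\ov X_k$
$$0\ra\OO\stackrel{f\mapsto f^p}{\longrightarrow}\OO\stackrel{d}{\ra}d\OO\ra 0.$$
By Theorem \ref{noforms} the sheaf $d\OO$ has no non-zero sections. So Frobenius
is injective, hence bijective, on the finite-dimensional space
$H^1(\ov X_k,\OO)$. By Artin--Schreier theory this gives
$$H^1(\ov X_k,\OO)=\Hom(\pi_1(\ov X_k),\Z/p\Z)\ot k.$$
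Since $\ov X$ is smooth and proper, the specialization map on fundamental
groups is surjective. Thus $\pi_1(\ov X_k)^{ab}$ is a quotient of
$\Ga(N)^{ab}$, whose order is prime to $p$. The claim follows.

Now (1) is a consequence of (B). The claim also shows that the Picard scheme of
$\ov X_k$ is \'etale, so that $\Pic(\ov X_k)$ is the N\'eron--Severi group. Since
$\Pic(X_k)$ is its quotient by the classes of the boundary components, we
get (2).

To prove (3), let $(f_{ij})$ be the transition functions of a line bundle
killed by $p$, so that $f_{ij}^p=u_i/u_j$ for some units $u_i$. The forms
$du_i/u_i$ glue to a $1$-form on $X_k$, which must be zero. As $X_k$ is smooth,
it follows that $u_i=v_i^p$ for some units $v_i$. Hence $f_{ij}=v_i/v_j$.
\end{proof}

\section{Specialization}\label{spec}

In this section we compute the Picard groups of all geometric fibers of $X$.

If $n$ is odd we put $\xi=\om$. Suppose that $n$ is even. The symmetric
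rigidified line bundles inducing a given principal polarization correspond to
the quadratic forms on the $2$-torsion which refine the Weil pairing
(\cite{Mu2}, \S2). The $2$-torsion is constant over $X$, so such a line bundle
$L$ exists on the universal abelian scheme, and we put $\xi=-\det\pi_*L$. The
relation $4\cdot\De(L)=0$ shows that in this case $\xi$ has weight $\frac12$.
Consider the group
$$P=\Z\oplus\Hom(\Ga(N),R^*)$$
and the homomorphism $P\ra\Pic(X_R)$ sending $(a,\chi)$ to $a\cdot\xi+L_\chi$.

\begin{thm}\label{fibers}
For every algebraically closed field $k$ over $R$ the map $P\ra\Pic(X_k)$ is an
isomorphism.
\end{thm}

We start with the rational curves mentioned in the introduction.

\begin{lem}\label{pencil}
If $k$ has characteristic $p>0$, then there is a morphism $f:\PP^1\ra X_k$ with
$\deg f^*\om=p-1$.
\end{lem}

\begin{proof}
Let $E$ be a supersingular elliptic curve. The subgroups of $E\times E$
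isomorphic to $\alpha_p$ are parametrized by $\PP^1$. The corresponding
quotients form a principally polarized abelian scheme $A$ over $\PP^1$, the
pencil of Moret-Bailly (\cite{MB}, see also \cite{LO}). The co-Lie complex of
the universal subgroup is $\OO(p)\stackrel{0}{\ra}\OO(1)$, which gives an exact
sequence
$$0\ra\OO(p)\ra\E_A\ra\OO^2\ra\OO(1)\ra 0.$$
So $\deg\om_A=p-1$, and the same is true for $A\times E^{g-2}$. Since $\PP^1$ is
simply connected, the latter abelian scheme admits a symplectic structure of
level $N$.
\end{proof}

By Corollary \ref{van} the Kummer sequence gives, for every prime $l$ invertible
in $k$, an injection with torsion-free cokernel
\begin{equation}\label{kummer}
c_1:\Pic(X_k)\ot\Z_l\ra H^2(X_k,\Z_l(1)).
\end{equation}

\begin{lem}\label{char0}
If $k$ has characteristic zero, then $\Pic(X_k)\ot\Q$ is one-dimensional with
basis $\om$, the map {\rm(\ref{kummer})} is bijective, and $\chi\mapsto L_\chi$
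identifies $\Hom(\Ga(N),R^*)$ with the torsion subgroup of $\Pic(X_k)$.
\end{lem}

\begin{proof}
We may assume that $k=\C$. The ample bundle $\om$ has infinite order, since all
functions on $X_k$ are constant. By (C) the target of (\ref{kummer}) has rank
$1$. This gives the first two assertions. Since all units are constant, the
Kummer sequence identifies the torsion subgroup with $\Hom(\Ga(N),\C^*)$. All
these characters take values in $R^*$, because the order of $\Ga(N)^{ab}$
divides a power of $n$.
\end{proof}

Now let $k$ have characteristic $p$. The ring $R$ is unramified over
$\Z[\frac1n]$, so the map $R\ra k$ lifts to the Witt ring $W(k)$. Let $k_0$ be
an algebraic closure of the fraction field of $W(k)$, and let $W'$ be the ring
of integers in a finite subextension of $k_0$. The scheme $X_{W'}$ is regular,
and its special fiber is a principal prime divisor. So $X_{W'}$ has the same
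Picard group as its generic fiber. Restricting to the special fiber and passing
to the limit over $W'$ we obtain a homomorphism
$$sp:\Pic(X_{k_0})\ra\Pic(X_k),$$
which is compatible with the maps from $P$.

\begin{lem}\label{sp}
The homomorphism $sp$ is bijective.
\end{lem}

\begin{proof}
Both groups are finitely generated, so we can check this after tensoring with
$\Z_l$ for each prime $l$.

Let $l\ne p$. The scheme $X$ is the complement of a relative divisor with
normal crossings in a smooth proper scheme. Hence the \'etale cohomology of
$X_{W'}$ with coefficients in $\mu_{l^r}$ restricts isomorphically to that of
both geometric fibers (\cite{SGA}, Th.\ finitude, Appendice). Consider the
composition
$$\Pic(X_{k_0})\ot\Z_l\stackrel{sp}{\ra}\Pic(X_k)\ot\Z_l\stackrel{c_1}{\ra}
H^2(X_k,\Z_l(1))\simeq H^2(X_{k_0},\Z_l(1)).$$
It is the Chern class map of $X_{k_0}$, so it is bijective by Lemma \ref{char0}.
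The second arrow is injective. Therefore the first arrow is bijective. In
particular, $\Pic(X_k)$ has rank $1$.

Let $l=p$. Neither group has $p$-torsion, by Lemma \ref{char0} and Corollary
\ref{van}. So after tensoring with $\Z_p$ both become free of rank $1$. The
degree on the curve of Lemma \ref{pencil} is a linear form on
$\Pic(X_k)\ot\Z_p$ whose value on $\om$ is the unit $p-1$. Hence $\om$ generates
this module. As $sp(\om)=\om$, the map $sp\ot\Z_p$ is surjective, and therefore
bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibers}]
By Lemma \ref{sp} and Corollary \ref{van}(2) it suffices to treat the case
$k=\C$. The weights of line bundles on $X_\C$ form a group $\frac1e\Z$ for some
integer $e>0$. In view of Lemma \ref{char0} we only need to show that this group
is generated by the weight of $\xi$.

Let $p$ be any prime not dividing $n$. Specialize a line bundle of weight
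$\frac1e$ to characteristic $p$. Its degree on the curve of Lemma \ref{pencil}
is $\frac{p-1}{e}$, so $e$ divides $p-1$. If $n$ is odd we take $p=2$ and get
$e=1$. If $n$ is even we use Dirichlet's theorem to choose $p\equiv -1$ modulo
$e$, and get $e|2$. In both cases $\xi$ has weight $\frac1e$.
\end{proof}

\section{Passing to an arbitrary base}\label{base}

Since $X$ is not proper, the usual seesaw theorem does not apply to it. We will
see that Corollary \ref{van}(1) is enough to replace properness.

Let $S$ be a scheme over $R$ and let $M$ be a line bundle on $X_S$. By Theorem
\ref{fibers} the restriction of $M$ to the geometric fiber over a point $s\in S$
defines an element $c_M(s)\in P$.

\begin{thm}\label{seesaw}
One has $\pi_*\OO_{X_S}=\OO_S$. The function $c_M$ is locally constant, and if
it is zero then $M$ descends to $S$.
\end{thm}

Choose $N'$ so large that $\Ga(N')$ is contained in the commutator subgroup of
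$\Ga(N)$. This is possible by (\ref{ab}). All the line bundles $L_\chi$ become
trivial on $X_{N'}$. All elements of $P$ are defined over the Dedekind ring
$R'=\Z[\frac1n,\zeta_{N'}]$, after increasing $N'$ if necessary. Every geometric
point of $\Spec R'$ lifts to $\Spec R$, so the results of the previous sections
apply to it. In the next two lemmas we regard $X$ as a scheme over $R'$.

\begin{lem}\label{coeff}
For every $R'$-module $I$ one has $H^0(X,\OO\ot I)=I$ and $H^1(X,\OO\ot I)=0$.
\end{lem}

\begin{proof}
The scheme $X$ is noetherian and flat over $R'$. Hence the class of modules with
these two properties is closed under filtered direct limits, extensions, and
kernels of surjections. By Corollary \ref{van}(1) it contains all residue fields
of $R'$, including the fraction field. So it contains all torsion modules and
all vector spaces over the fraction field. A torsion-free module is the kernel
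of a surjection from such a vector space to a torsion module. Finally, any
module is an extension of a torsion-free module by a torsion one.
\end{proof}

In particular, $\pi_*\OO_{X_S}=\OO_S$ for every $R'$-scheme $S$, and $\pi^*$ is
fully faithful on line bundles. It follows that $M$ descends if and only if
\begin{equation}\label{crit}
\pi_*M\mbox{ is a line bundle and }\pi^*\pi_*M\ra M\mbox{ is an isomorphism}.
\end{equation}
This condition is local on $S$.

\begin{lem}\label{normal}
Let $B$ be a noetherian normal domain over $R'$. If a line bundle $M$ on $X_B$
is trivial on the geometric generic fiber, then it descends.
\end{lem}

\begin{proof}
By flat base change the space of sections of $M$ on the generic fiber is
one-dimensional, and its generator vanishes nowhere on that fiber. The scheme
$X_B$ is normal and integral, so $M\simeq\OO(D)$ for a divisor $D$ which does
not meet the generic fiber. Since $\pi$ is smooth with integral fibers,
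$D=\pi^*D_0$ for a Weil divisor $D_0$ on $\Spec B$. Flat pull-back preserves
reflexive sheaves, so $M\simeq\pi^*\OO(D_0)$. The sheaf $\OO(D_0)$ is invertible
because $\pi$ is faithfully flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seesaw}]
The statement is local, so we can assume that $S$ is affine. Then $M$ is defined
over a finitely generated $R'$-algebra $B$, and we can treat the connected
components of $\Spec B$ separately. Thus it is enough to prove the following:
if $\Spec B$ is connected, then $c_M$ is constant on it, and $M$ descends when
this constant is zero.

Let $Z$ be the normalization of an irreducible component of $\Spec B$. Twist $M$
by an element of $P$ so that $c_M$ vanishes at the generic point of $Z$. By
Lemma \ref{normal} it then vanishes everywhere on $Z$. So $c_M$ is constant on
each irreducible component, and hence on $\Spec B$.

Now let $c_M=0$. By noetherian induction we can assume that the restriction of
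$M$ to $X_{B/J}$ descends for every non-zero ideal $J$.

Suppose first that $B$ is not reduced, and choose $J\ne 0$ with $J^2=0$. After
localizing on $\Spec B$ we can assume that $M$ is trivial on $X_{B/J}$. The
obstruction to lifting a trivializing section to $X_B$ lies in
$H^1(X,\OO\ot J)$, which is zero by Lemma \ref{coeff}. A lifted section vanishes
nowhere, so $M$ is trivial.

Suppose next that $B$ is reduced. Let $\wt B$ be its normalization, which is
finite over $B$, and let $J\ne 0$ be the conductor. Then
\begin{equation}\label{square}
B=\wt B\times_{\wt B/J}B/J.
\end{equation}
The bundle $M$ descends over $\wt B$ by Lemma \ref{normal}, and over $B/J$ by
induction. Since $\pi^*$ is fully faithful, the two resulting invertible modules
are canonically isomorphic over $\wt B/J$. By Milnor's patching theorem
(\cite{Mi}, \S2) they glue to an invertible $B$-module $M_0$. Both $M$ and
$\pi^*M_0$ are flat over $B$. So by (\ref{square}) each of them is the fiber
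product of its base changes to $\wt B$ and $B/J$ over its base change to
$\wt B/J$. These data agree by construction. Hence $M\simeq\pi^*M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose $N$ with $K(N)\subset K$, and let $N'$ be as above. Let $M$ be a line
bundle on $\MM_K\times S$. We define $w(M)$ to be the weight of its pull-back to
the geometric fibers of $X_N\times S$. By Theorems \ref{fibers} and \ref{seesaw}
this is a locally constant function on $S$, whose values are multiples of the
weight of $\xi$. So they lie in $\frac12\Z$, and in $\Z$ if $n$ is odd. The
bundles $\pi^*M_0\ot L_\chi$ have finite order on the fibers, so they belong to
the kernel of $w$.

Conversely, let $w(M)=0$. Choose an open normal subgroup $K'$ of $K$ contained
in $K(N')$. By Theorem \ref{seesaw} and the choice of $N'$, the pull-back of $M$
to $\MM_{K'}\times S$ is isomorphic to $\pi^*M_0$ for some $M_0\in\Pic(S)$. All
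functions on $\MM_{K'}\times S$ come from $S$, since $\MM_{K'}$ is covered by one
of the schemes $X_{N''}\ot R$. The same is true over every open subset of $S$.
Hence $M_0$ is unique, and the automorphism group of $\pi^*M_0$ is $\OO(S)^*$,
with trivial action of $K/K'$. It follows that the descent data on $\pi^*M_0$
for the torsor $\MM_{K'}\ra\MM_K$ correspond bijectively to the homomorphisms
$K/K'\ra\OO(S)^*$, and that different homomorphisms give non-isomorphic line
bundles. Letting $K'$ shrink and using (\ref{ab}) we obtain the exact sequence.

Finally, apply this sequence to a geometric point of $S$. It shows that the
kernel of $w$ on a geometric fiber of $\MM_K$ is finite. As $w(\om)=1$, the number
$w(M)$ is the weight in the sense of the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\La$ be unimodular and let $K=\Sp(\La\ot\Z_n)$. Then $\MM_K=\cA_g\ot R_n$,
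and the group $\Ga=\Sp_{2g}(\Z)$ is perfect. We apply Theorem \ref{main3} with
$n=3$ and with $n=5$. Put
$$S'=(S\ot R_3)\sqcup(S\ot R_5).$$
The morphism $S'\ra S$ is faithfully flat and quasi-compact. Every geometric
point of $S$ lifts to $S'$, so the Picard group of every geometric fiber of
$\cA_g\times S$ is $\Z\cdot\om$.

Let $M$ be a line bundle on $\cA_g\times S$. Its weight is an integer-valued
function on $S$ which is locally constant on $S'$. Since $S$ carries the
quotient topology of $S'$, the weight is constant. After twisting by a power of
$\om$ we can assume that it is zero. Then $M$ satisfies (\ref{crit}) over $S'$.
The functor $\pi_*$ commutes with flat base change, so $M$ satisfies
(\ref{crit}) over $S$. For the same reason $\pi_*\OO=\OO_S$, so $\pi^*$ is
injective on $\Pic(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $n=2$, let $\La$ be unimodular, and let $K$ be the stabilizer of an even
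quadratic form on $\La/2\La$. Then $\MM_K=\wt{\cA}_g^+\ot R_2$, and $\Ga$ is the
theta group. By Theorem 5.6 of \cite{Po} and its proof, $\Ga^{ab}\simeq\Z/4\Z$
and $\De(L)$ has order exactly $4$ on the complex fiber.

Theorem \ref{main3} shows that, modulo $\Pic(R_2)$, one has $\De(L)=L_\chi$ for a
character $\chi:\Ga\ra R_2^*$ of order $4$. The group scheme $\mu_4$ is constant
over $R_2$. So for every $R_2$-scheme $S'$ any homomorphism $\Ga\ra\OO(S')^*$ has
the form $\chi^j$ for a unique locally constant function $j:S'\ra\Z/4\Z$.
Moreover, $\det\pi_*L$ has weight $-\frac12$. Hence
$$\Pic(\wt{\cA}_g^+\times S')=\Pic(S')\oplus H^0(S',\Z)\cdot\det\pi_*L
\oplus H^0(S',\Z/4\Z)\cdot\De(L).$$
Both generators, as well as the relation $4\cdot\De(L)=0$, are defined over
$\Z[\frac12]$. We can therefore descend from $S'=S\ot R_2$ to $S$ exactly as in
the previous proof.
\end{proof}

\section{Complements}\label{comp}

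\subsection{Factorization of modular forms}
Let us prove Corollary \ref{ufd}. Denote the ring of modular forms by $T$. It is
a graded domain, because the stack $\cA_g\ot B$ is regular and connected.

Let $D$ be a prime divisor on $\cA_g\ot B$. By Theorem \ref{main1} it is the
divisor of a modular form $f_D$. The quotient $T/(f_D)$ embeds into the domain
$\bigoplus_m H^0(D,\om^m)$, so $f_D$ is a prime element of $T$. A modular form
without zeros has weight $0$ and is a unit of $B$. Hence every non-zero
homogeneous element of $T$ is, up to a unit, a product of elements $f_D$.

A homogeneous element which divides $t\in T$ divides all homogeneous components
of $t$. So a non-zero $t$ has only finitely many factors $f_D$, counted with
multiplicity. By Nagata's criterion it remains to check that the ring obtained
from $T$ by inverting all $f_D$ is factorial. In this ring every non-zero
homogeneous element is invertible, so it is a ring of Laurent polynomials in one
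variable over a field. \qed

\subsection{Full level structures}
Let $m\ge 3$, and let $k$ be an algebraically closed field in which $m$ is
invertible. Take $n=N=m$ in Theorem \ref{fibers}. We see that the Picard group
of the Siegel modular variety of level $m$ over $k$ is
$$\Z\cdot\xi\oplus\Hom(\Ga(m),k^*),$$
where $\xi=\om$ for odd $m$, and $\xi=-\det\pi_*L$ for even $m$. In particular,
this group is the same in all characteristics prime to $m$.

\subsection{Infinitesimal line bundles}
For a general level structure the Picard group does depend on the
characteristic, through the term $\Hom(\Ga,k^*)$. Applying Theorem \ref{main3}
to the ring of dual numbers over $k$ we get
$$H^1(\MM_K\ot k,\OO)\simeq\Hom(\Ga,k).$$
For example, let $\La$ be unimodular, let $n=l$ be a prime, and let $\Ga$ be the
stabilizer of a lagrangian subspace $U\subset\La/l\La$. The determinant on $U$
maps $\Ga$ onto $(\Z/l\Z)^*$. So for every prime $p$ dividing $l-1$ there is a
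line bundle of order $p$ on the complex fiber of $\MM_K$ which specializes to
the trivial bundle in characteristic $p$, and $H^1(\MM_K\ot k,\OO)\ne 0$ in this
characteristic. Theorem \ref{main3} shows that all infinitesimal deformations of
line bundles on the fibers of $\MM_K$ come from characters of $\Ga$ in this way.

\end{document}
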